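\documentclass[11pt]{article}
\usepackage[centertags,intlimits]{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oQ}{\overline Q}
\newcommand{\oA}{\overline A}
\newcommand{\oB}{\overline B}

\title{A short proof of the large deviation principle\\
for join the shortest queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
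\maketitle
\sloppy

\begin{abstract}
Puhalskii and Vladimirov proved a large deviation principle for the
queue lengths in a system of $K$ servers fed by $M$ arrival streams,
where each customer joins the shortest weighted queue available to its
stream. We give a short pathwise proof of their theorem, under the same
hypotheses. The jumps that the system can make from a given state
generate a convex cone. Inclusions between the cones of nearby states
yield the fluid limit. A hyperplane that separates the cones of two
states yields its uniqueness. Both large deviation bounds then follow
from one inclusion of events. Neither idempotent probability nor
exponential tightness is used.
\end{abstract}

\section{Introduction and summary}
\label{sec:intro}

\paragraph{Motivation}
Under the join-the-shortest-queue (JSQ) policy, an arbitrarily small
change in the scaled queue lengths can divert a whole stream of
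customers from one server to another. This discontinuity is the main
obstacle to proving a large deviation principle (LDP). For queueing
systems with discontinuous dynamics in general, see Dupuis and Ellis
\cite{DupEll95}. Overflow under JSQ has been studied by Foley and
McDonald \cite{FolMcD01} and Ridder and Shwartz \cite{RidShw05}. Alanyali
and Hajek \cite{AH97,AH98} treat fluid limits and large deviations for
least load routing in load sharing networks. Budhiraja, Friedlander and
Wu \cite{BFW21} obtain an LDP in a different regime, where the number of
servers grows.

For a fixed but arbitrary number of servers, the LDP for the queue length
process is due to Puhalskii and Vladimirov \cite{PV}. Their proof adjoins
latent routing and departure processes, so as to make the equations of
the system continuous. It establishes exponential tightness of the
enlarged process, extracts a large deviation limit point, and shows that
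this point solves idempotent equations. It then deduces weak uniqueness
for those equations from trajectorial uniqueness. We know of no other
proof of the theorem. The purpose of this paper is to show that most of
these steps can be dispensed with.

\paragraph{Model}
The model is that of \cite{PV}. Each arrival stream has its own set of
accessible servers and its own weights for comparing their queues.
Service is autonomous, which covers exponential service times. Ties may
be broken in any manner. The only probabilistic hypothesis is a joint LDP
for the initial queue lengths, the arrival processes and the service
processes.

\paragraph{Methods}
We regard the arrival, service and queue length processes as one path.
Its jumps from a state $x$ lie in a finitely generated cone $\cC(x)$. The
cones of the states near $x$ are contained in $\cC(x)$. Since $\cC(x)$ is
closed and convex, the condition that increments belong to it survives
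summation, passage to the limit and differentiation. Fluid limits
therefore solve a differential inclusion, and this inclusion is precisely
the constraint that appears in the action functional.

Several of the ideas are borrowed. From \cite{PV} we take the insight
that uniqueness for the fluid model is what makes the LDP hold, the use
of the $\ell^1$-distance to prove uniqueness, and the use of measurable
selection to evaluate the action functional. Passing to the limit through
convex sets of increments is standard for differential inclusions, see
Aubin and Cellina \cite{AubCel84} and, for Markov chains, Gast and Gaujal
\cite{GasGau12}. It also underlies the extended Skorohod problem of
Ramanan \cite{Ram06}. Our derivation of the large deviation bounds is a
variant of the extended contraction principle, see Puhalskii
\cite{Puh95}, Garcia \cite{Gar04} and, for outputs that are tied to the
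inputs only by a relation, Majewski \cite{Maj04} and Lelarge
\cite{Lel06}. We prove the variant that we need.

\paragraph{Contribution}
The theorem is that of \cite{PV}; the contribution is the proof. It rests
on two short deterministic lemmas about the cones. There are no latent
processes, limits of Stieltjes integrals, tightness estimates,
subsequential LDPs or idempotent equations. The case analysis in the
uniqueness argument of \cite{PV} is replaced by the sign of one linear
form. From large deviation theory we use only the definition of the LDP.
We also check a point that is left implicit in \cite{PV}, namely, that
the input rates given by measurable selection are locally integrable.

\paragraph{Organisation}
Section~\ref{sec:ldp} describes the system and states the theorem, which
is proved in Section~\ref{sec:proof}. The appendix states the textbook
results that the proof calls on.

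\paragraph{Notation, terminology, conventions}
An action functional on a metric space is a $[0,\infty]$-valued function
$\bI$ with infimum zero whose level sets $\{\bI\le c\}$, $c\in\R_+$, are
compact. Random elements $X^n$ obey the LDP for scale $n$ with action
functional $\bI$ if
\[
\limsup_{n\to\infty}\frac1n\log\bP(X^n\in F)\le-\inf_F\bI,
\qquad
\liminf_{n\to\infty}\frac1n\log\bP(X^n\in G)\ge-\inf_G\bI
\]
for all closed $F$ and all open $G$. We set $\inf\emptyset=\infty$. The
Skorohod space $\D(\R_+,\R^\ell)$ carries the $J_1$-topology. For a
vector $x$, we write $\abs x=\sum_i\abs{x_i}$. Inequalities and
monotonicity are meant componentwise, $\delta_i$ is the $i$-th coordinate
vector, and $\ind$ is the indicator function. Absolute continuity means
absolute continuity on bounded intervals, and a dot denotes the time
derivative.

\section{The LDP for join the shortest queue}
\label{sec:ldp}

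\paragraph{Dynamics}
The servers are labelled $k=1,\ldots,K$ and the arrival streams
$m=1,\ldots,M$. Stream $m$ has access to a nonempty set $S_m$ of servers,
with weights $w_{km}>0$, $k\in S_m$. When the vector of queue lengths is
$x\in\R_+^K$, its customers may join the queues in
\[
J_m(x)=\Bigl\{k\in S_m:\ \frac{x_k}{w_{km}}
=\min_{l\in S_m}\frac{x_l}{w_{lm}}\Bigr\}.
\]
The $n$-th system is driven by point processes $A^n_m$ and $B^n_k$
defined on a probability space $(\Omega,\mathcal F,\bP)$. Their paths
start at zero and are right-continuous and piecewise constant, with
finitely many jumps on bounded intervals, each of size one. A jump of
$A^n_m$ is an arrival in stream $m$. A jump of $B^n_k$ removes a customer
from queue $k$ if there is one. Thus, the queue length process $Q^n$ has
nonnegative integer components and satisfies
\begin{equation}
\label{eq:dyn}
Q^n_k(t)=Q^n_k(0)+\sum_{m=1}^M\int_0^t\gamma^n_{km}(s)\,dA^n_m(s)
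-\int_0^t\ind\bigl(Q^n_k(s-)>0\bigr)\,dB^n_k(s).
\end{equation}
Here, at a jump time $s$ of $A^n_m$, the random variable
$\gamma^n_{km}(s)$ equals $1$ for one index $k\in J_m(Q^n(s-))$ and
equals $0$ for all other $k$. Nothing is assumed about how that index is
chosen. Different point processes may jump at the same time.

\paragraph{Statement of the LDP}
Let $\psi:\R_+^{M+K}\to[0,\infty]$ be a Borel function. For
$\bz=(\ba,\bb)\in\D(\R_+,\R^{M+K})$, put
\[
\bI^{A,B}(\bz)=\int_0^\infty\psi(\dot\bz(t))\,dt
\]
if $\bz$ is absolutely continuous and nondecreasing with $\bz(0)=0$, and
$\bI^{A,B}(\bz)=\infty$ otherwise. We assume that $\bI^{A,B}$ is an
action functional.

Given $x\in\R_+^K$ and $y\in\R^K$, let $N(x,y)$ consist of those
$(a,b)\in\R_+^M\times\R_+^K$ for which one can find numbers $e_{km}\ge0$
and $d_k\ge0$ such that, for all $k$ and $m$,
\begin{equation}
\label{eq:N}
\begin{gathered}
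y_k=\sum_{m=1}^Me_{km}-d_k,\qquad a_m=\sum_{k=1}^Ke_{km},\qquad
d_k\le b_k,\\
e_{km}=0\ \text{ if }k\notin J_m(x),\qquad d_k=b_k\ \text{ if }x_k>0.
\end{gathered}
\end{equation}
The local action functional is
\[
L(x,y)=\inf_{(a,b)\in N(x,y)}\psi(a,b).
\]
The scaled processes are $\oQ^n(t)=Q^n(nt)/n$, $\oA^n(t)=A^n(nt)/n$ and
$\oB^n(t)=B^n(nt)/n$, where $A^n=(A^n_1,\ldots,A^n_M)$ and
$B^n=(B^n_1,\ldots,B^n_K)$.

\begin{theorem}[Puhalskii and Vladimirov]
\label{the:main}
Suppose that $X^n=(\oQ^n(0),\oA^n,\oB^n)$ obeys the LDP for scale $n$ in
$\E=\R^K\times\D(\R_+,\R^M)\times\D(\R_+,\R^K)$ with action functional
\[
\bI(q_0,\bz)=\bI^{Q_0}(q_0)+\bI^{A,B}(\bz),
\]
where $\bI^{Q_0}$ is an action functional on $\R^K$. Define
\[
\bI^Q(\bq)=\bI^{Q_0}(\bq(0))+\int_0^\infty L(\bq(t),\dot\bq(t))\,dt
\]
for nonnegative absolutely continuous $\bq$, and $\bI^Q(\bq)=\infty$ for
all other $\bq\in\D(\R_+,\R^K)$. Then $\bI^Q$ is an action functional,
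and $\oQ^n$ obeys the LDP for scale $n$ in $\D(\R_+,\R^K)$ with action
functional $\bI^Q$.
\end{theorem}

\paragraph{Comments and corollaries}
The definition of $N(x,y)$ in the arXiv version of \cite{PV} contains two
misprints. It has $d_k=a_k$ for $d_k=b_k$, and $\sum_ke_{km}\le a_m$ for
$\sum_ke_{km}=a_m$. The form \eqref{eq:N} is the one that occurs in the
fluid equations and in the proof given there. Both corrections are
necessary. Take $K=M=1$, $Q^n(0)=n$, $A^n(t)=\lfloor2t\rfloor$ and
$B^n(t)=\lfloor t\rfloor$, so that $\psi$ is zero at $(2,1)$ and infinite
elsewhere. Then $\oQ^n(t)$ is deterministic and tends to $1+t$. The first
misprint would give every path an infinite cost. The second, on its own,
would give zero cost to the path $\bq\equiv1$.

The Markovian corollary in \cite{PV} is the case where the $A^n_m$ and
$B^n_k$ are independent Poisson processes, independent of $Q^n(0)$. If
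their rates tend to $\lambda_m>0$ and $\mu_k>0$, then
$\psi(a,b)=\sum_m\lambda_m\pi(a_m/\lambda_m)+\sum_k\mu_k\pi(b_k/\mu_k)$,
where $\pi(\alpha)=\alpha\log\alpha-\alpha+1$.

The proof below uses only that the maps $x_k\mapsto x_k/w_{km}$ are
continuous and strictly increasing. It therefore also applies when
stream $m$ minimises $f_{km}(Q^n_k/n)$ over $k\in S_m$, for any
continuous strictly increasing functions $f_{km}$, with $J_m(x)$
redefined accordingly.

\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

We first show that if the inputs converge to a point where $\bI$ is
finite, then the queue lengths converge, to a limit that depends on that
point alone. We then transfer the LDP from the inputs to the queue
lengths and evaluate the resulting action functional. Labels (A1)--(A4)
refer to the appendix.

\paragraph{Cones of increments}
For $x\in\R_+^K$, let $\cC(x)\subset\R^M\times\R^K\times\R^K$ be the set
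of linear combinations, with nonnegative coefficients, of the vectors
\begin{equation}
\label{eq:gen}
\begin{array}{lll}
(\delta_m,0,\delta_k),&1\le m\le M,\ k\in J_m(x)&\text{(an arrival)},\\
(0,\delta_k,-\delta_k),&1\le k\le K&\text{(a departure)},\\
(0,\delta_k,0),&x_k=0&\text{(an unused service)}.
\end{array}
\end{equation}
We write its elements as $(a,b,y)$, or as $(z,y)$ with $z=(a,b)$. The
cones have three properties.
\begin{itemize}
\item[(C1)] $z\in N(x,y)$ if and only if $(z,y)\in\cC(x)$. Indeed, the
numbers $e_{km}$, $d_k$ and $b_k-d_k$ in \eqref{eq:N} are the
coefficients of the three kinds of generators.
\item[(C2)] $\cC(x)$ is closed, and $\cC(x')\subset\cC(x)$ for all $x'$
in some neighbourhood of $x$ in $\R_+^K$. The first claim is (A1). The
second holds because the conditions $k\notin J_m(x)$ and $x_k>0$ persist
under small changes of $x$.
\item[(C3)] The jump of $(\oA^n,\oB^n,\oQ^n)$ at any time $s$ belongs to
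$\cC(\oQ^n(s-))$. This is immediate from \eqref{eq:dyn}.
\end{itemize}
Let $\E_0=\{\bx\in\E:\bI(\bx)<\infty\}$. If $\bx=(q_0,\bz)\in\E_0$, then
$\bz$ is absolutely continuous. A \emph{fluid solution} for $\bx$ is an
absolutely continuous function $\bq:\R_+\to\R_+^K$ such that
\begin{equation}
\label{eq:fluid}
\bq(0)=q_0,\qquad(\dot\bz(t),\dot\bq(t))\in\cC(\bq(t))\quad\text{a.e.}
\end{equation}

\paragraph{Trajectorial uniqueness}
\begin{lemma}
\label{le:unique}
Each $\bx\in\E_0$ has at most one fluid solution.
\end{lemma}
\begin{proof}
Given $x,x'\in\R_+^K$, let $U=\{k:x_k>x'_k\}$ and
$W=\{m:J_m(x)\cap U\ne\emptyset\}$. If $m\in W$, then $J_m(x')\subset U$,
because for $k\in J_m(x)\cap U$ and $l\in J_m(x')$ we have
\[
\frac{x_l}{w_{lm}}\ge\frac{x_k}{w_{km}}>\frac{x'_k}{w_{km}}
\ge\frac{x'_l}{w_{lm}}\,.
\]
Consider the linear form
\[
\Lambda(a,b,y)=\sum_{k\in U}(y_k+b_k)-\sum_{m\in W}a_m.
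\]
Its values on the three kinds of vectors in \eqref{eq:gen} are
$\ind(k\in U)-\ind(m\in W)$, $0$ and $\ind(k\in U)$. For the generators
of $\cC(x)$ these are nonpositive, by the definition of $W$ and because
$x_k=0$ excludes $k\in U$. For the generators of $\cC(x')$ they are
nonnegative, because $J_m(x')\subset U$ for $m\in W$. Hence, if
$(z,y)\in\cC(x)$ and $(z,y')\in\cC(x')$, then
\[
\sum_{k\in U}(y_k-y'_k)=\Lambda(z,y)-\Lambda(z,y')\le0.
\]
It follows that any two fluid solutions $\bq$ and $\bq'$ for $\bx$
satisfy
\[
\frac d{dt}\sum_{k=1}^K\bigl(\bq_k(t)-\bq'_k(t)\bigr)^+
=\sum_{k:\,\bq_k(t)>\bq'_k(t)}\bigl(\dot\bq_k(t)-\dot\bq'_k(t)\bigr)
\le0\quad\text{a.e.}
\]
The sum being differentiated is absolutely continuous and vanishes at
$t=0$. Thus $\bq\le\bq'$, and $\bq=\bq'$ by symmetry.
\end{proof}

\paragraph{Fluid limit}
A \emph{realisation} is a pair $(X^n(\omega),\oQ^n(\omega))$ with any
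$n\in\N$ and any $\omega\in\Omega$.

\begin{lemma}
\label{le:limit}
Let $(\bx^j,\bq^j)$, $j\in\N$, be realisations such that
$\bx^j\to\bx\in\E_0$. Then $\bx$ has a fluid solution, and $\bq^j$
converges to it locally uniformly.
\end{lemma}
\begin{proof}
Write $\bx=(q_0,\bz)$ and $\bx^j=(\bq^j(0),\bz^j)$, with
$\bz^j=(\ba^j,\bb^j)$. By (A2), $\bz^j\to\bz$ locally uniformly. By
\eqref{eq:dyn}, the functions $\bq^j+\bb^j$ are nondecreasing and
\begin{equation}
\label{eq:incr}
\abs{\bq^j(t)-\bq^j(s)}\le\abs{\bz^j(t)-\bz^j(s)},\qquad s,t\in\R_+.
\end{equation}
By (A3) applied to $\bq^j+\bb^j$, every subsequence has a further
subsequence along which $\bq^j$ converges pointwise to some $\bq\ge0$,
with $\bq(0)=q_0$. Inequality \eqref{eq:incr} passes to the limit, so
$\bq$ is absolutely continuous. By (A3) again, the convergence is locally
uniform.

Fix a time $t$ at which $\bz$ and $\bq$ are differentiable, and let $O$
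be the neighbourhood of $\bq(t)$ given by (C2). If $h>0$ is small, then
for all large $j$ in the subsequence the path $\bq^j$ stays in $O$ on
$[t,t+h]$. By (C3), every jump of $(\bz^j,\bq^j)$ in $(t,t+h]$ then lies
in $\cC(\bq(t))$, and so does the sum of these jumps:
\[
\bigl(\bz^j(t+h)-\bz^j(t),\ \bq^j(t+h)-\bq^j(t)\bigr)\in\cC(\bq(t)).
\]
Let $j\to\infty$, divide by $h$, and let $h\downarrow0$. Since
$\cC(\bq(t))$ is a closed cone, we obtain \eqref{eq:fluid}. Thus $\bq$ is
a fluid solution. By Lemma~\ref{le:unique} it does not depend on the
subsequence, so the whole sequence converges.
\end{proof}

\paragraph{Large deviation bounds}
If $\bx\in\E_0$, the lower bound for $X^n$ shows that every neighbourhood
of $\bx$ contains some $X^n(\omega)$. By the two lemmas, $\bx$ therefore
has exactly one fluid solution $\Phi(\bx)$, and $(\bx,\Phi(\bx))$ is a
limit of realisations. The map $\Phi:\E_0\to\D(\R_+,\R^K)$ is continuous.
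Indeed, if $\bx^j\to\bx$ in $\E_0$, choose realisations within distance
$1/j$ of $(\bx^j,\Phi(\bx^j))$ and apply Lemma~\ref{le:limit} to them.
Put
\[
\bJ(\bq)=\inf\{\bI(\bx):\ \bx\in\E_0,\ \Phi(\bx)=\bq\}.
\]
Then $\inf\bJ=0$, and
$\{\bJ\le c\}=\bigcap_{\epsilon>0}\Phi(\{\bI\le c+\epsilon\})$ is an
intersection of compact sets. Hence, $\bJ$ is an action functional.

For a closed set $F\subset\D(\R_+,\R^K)$, let $F^*$ be the closure in
$\E$ of the set of all $X^n(\omega)$ such that $\oQ^n(\omega)\in F$, where
both $n$ and $\omega$ vary. By this definition and by
Lemma~\ref{le:limit}, respectively,
\begin{equation}
\label{eq:incl}
\{\oQ^n\in F\}\subset\{X^n\in F^*\}\qquad\text{and}\qquad
\Phi(F^*\cap\E_0)\subset F.
\end{equation}
Consequently,
\[
\limsup_{n\to\infty}\frac1n\log\bP(\oQ^n\in F)\le-\inf_{F^*}\bI
\le-\inf_F\bJ.
\]
For an open set $G$, apply \eqref{eq:incl} to its complement $F$. We find
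that $\{X^n\notin F^*\}\subset\{\oQ^n\in G\}$ and that the open set
$\E\setminus F^*$ contains $\Phi^{-1}(G)$. Therefore,
\[
\liminf_{n\to\infty}\frac1n\log\bP(\oQ^n\in G)\ge
-\inf_{\E\setminus F^*}\bI\ge-\inf_G\bJ.
\]
So $\oQ^n$ obeys the LDP with action functional $\bJ$.

\paragraph{Evaluating the action functional}
It remains to show that $\bJ(\bq)=\bI^Q(\bq)$. Both sides are infinite
unless $\bq$ is nonnegative and absolutely continuous, so let $\bq$ be
such a function. Set $\dot\bq(t)=0$ where the derivative does not exist,
and let
\[
g(t)=L(\bq(t),\dot\bq(t)),\qquad
\Gamma=\{(t,z):\ z\in N(\bq(t),\dot\bq(t))\}.
\]
By (C2), the set $\{(x,z,y):(z,y)\in\cC(x)\}$ is closed, so $\Gamma$ is a
Borel set by (C1). Since $\{g<r\}$ is the projection of
$\Gamma\cap\{\psi(z)<r\}$ on the time axis, $g$ is Lebesgue measurable by
(A4). In particular, $\bI^Q(\bq)$ is well defined.

If $\Phi(q_0,\bz)=\bq$, then $q_0=\bq(0)$ and, by (C1),
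$\psi(\dot\bz(t))\ge g(t)$ a.e. Hence, $\bJ(\bq)\ge\bI^Q(\bq)$.

Conversely, suppose that $\bI^Q(\bq)<\infty$, so that $g<\infty$ a.e., and
let $\epsilon>0$. Applying (A4) to
$\Gamma\cap\{\psi(z)<g(t)+\epsilon e^{-t}\}$, we obtain a measurable
function $u:\R_+\to\R_+^{M+K}$ such that
\[
u(t)\in N(\bq(t),\dot\bq(t))\ \text{ a.e.},\qquad
\int_0^\infty\psi(u(t))\,dt\le c:=\int_0^\infty g(t)\,dt+\epsilon.
\]
This function is locally integrable. To see this, note that the action
functional $\bI^{A,B}$ attains the value zero, so $\psi(z^*)=0$ for some
$z^*$. Let $u^j$ equal $u$ where $\abs u\le j$ and equal $z^*$ elsewhere.
The functions $t\mapsto\int_0^tu^j(s)\,ds$ all lie in the compact set
$\{\bI^{A,B}\le c\}$. By (A2) and because $u^j\ge0$, the integrals
$\int_0^T\abs{u^j(s)}\,ds$ are bounded in $j$ for each $T$. Fatou's lemma
gives $\int_0^T\abs{u(s)}\,ds<\infty$.

We may thus define $\bz(t)=\int_0^tu(s)\,ds$ and $\bx=(\bq(0),\bz)$. Then
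$\bI(\bx)\le\bI^Q(\bq)+\epsilon$, and $\bq$ is a fluid solution for $\bx$
by (C1). By Lemma~\ref{le:unique}, $\Phi(\bx)=\bq$. Hence,
$\bJ(\bq)\le\bI^Q(\bq)+\epsilon$. Since $\epsilon$ is arbitrary, the
theorem is proved.\qed

\appendix
\section{Review of the standard results used}

\begin{itemize}
\item[(A1)] The set of linear combinations, with nonnegative
coefficients, of finitely many vectors of $\R^\ell$ is closed, see
Rockafellar \cite[Theorem 19.1]{Roc70}.
\item[(A2)] A sequence converges to a continuous limit in
$\D(\R_+,\R^\ell)$ if and only if it converges to it locally uniformly.
The elements of a compact subset of $\D(\R_+,\R^\ell)$ are uniformly
bounded on each bounded interval. See Jacod and Shiryaev
\cite[VI.1.14 and VI.1.17]{JS}.
\item[(A3)] A pointwise bounded sequence of nondecreasing functions on
$\R_+$ has a subsequence that converges at every point (Helly's theorem).
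If the limit is continuous, the convergence is locally uniform
(P\'olya's theorem).
\item[(A4)] Let $\Gamma\subset\R_+\times\R^\ell$ belong to the product of
the Lebesgue $\sigma$-algebra on $\R_+$ and the Borel $\sigma$-algebra on
$\R^\ell$. Then the projection of $\Gamma$ on $\R_+$ is Lebesgue
measurable, and on that projection there is a Lebesgue measurable
function $u$ with $(t,u(t))\in\Gamma$ for all $t$. See Castaing and
Valadier \cite[Theorems III.22 and III.23]{CV77}.
\end{itemize}

\end{document}
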